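\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}^1}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\tU}{\widetilde{U}}
\newcommand{\bz}{\bar{z}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator*{\Res}{Res}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\begin{document}

\title[Orbifold Hurwitz numbers and the residue theorem]
{Quasi-polynomiality of orbifold Hurwitz numbers, spectral curve, and the residue theorem}
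\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the quasi-polynomiality of orbifold Hurwitz numbers,
which proves the topological recursion for them at the same time. We write down
one rational differential on the spectral curve, cubic in the correlators, and
observe that the residue theorem for it is the cut-and-join equation. The
argument uses no characters of symmetric groups, no semi-infinite wedge space,
and no intersection theory.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Main goal}
Dunin-Barkowski, Lewanski, Popolitov, and Shadrin~\cite{DLPS} proved the
quasi-polynomiality of orbifold Hurwitz numbers by an analysis of operators on
the semi-infinite wedge space. From it they deduced the topological recursion,
and then the Johnson-Pandharipande-Tseng (JPT) formula. The goal of this note
is to show that no such analysis is needed if the first two statements are
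proved in the opposite order. The argument goes as follows.
\begin{itemize}
\item[--] We start from the topological recursion on the curve $x=ze^{-z^r}$,
$y=z^r$, and collect the expansion coefficients of its correlators in a
series~$F$.
\item[--] From the correlators we build a rational differential $C\,dx/x$. The
identity $a^3+\bar a^3=(a+\bar a)^3-3(a+\bar a)a\bar a$ and the loop equations
show that it has no residues at the ramification points.
\item[--] Its two remaining residues, at $z=0$ and $z=\infty$, are the two sides
of the cut-and-join equation for $F$. Hence $F$ is the generating series of
orbifold Hurwitz numbers.
\item[--] Quasi-polynomiality is then read off from the poles of the
correlators.
\end{itemize}

\subsection{Earlier work on orbifold Hurwitz numbers}
Four properties of these numbers are involved.
\begin{enumerate}
\item[Fact 1:] \emph{(Cut-and-Join)} Removing one transposition from a
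factorization in the symmetric group gives a recursion for
them~\cite{GJ,GJV}. This is elementary.
\item[Fact 2:] \emph{(Quasi-Polynomiality)} After division by an explicit
factor, they are polynomial in the ramification indices on each residue class
modulo~$r$.
\item[Fact 3:] \emph{(Topological Recursion)} They are the expansion
coefficients of the correlators of the curve above.
\item[Fact 4:] \emph{(JPT Formula)} They are Hurwitz-Hodge
integrals~\cite{JPT}.
\end{enumerate}
Facts 3 and 4 are equivalent by~\cite{LPSZ}. The papers~\cite{BHLM,DLN},
generalizing~\cite{EMS}, establish the implication
\[
\text{(Cut-and-Join) and (Quasi-Polynomiality)}\ \Longrightarrow\
\text{(Topological Recursion)}.
\]
Its second hypothesis is the hard one, see the discussion in~\cite{DK}.
In~\cite{BHLM,DLN} it is taken from the JPT formula. In~\cite{DLPS},
following~\cite{DKOSS}, it is derived from the commutation relations of the
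$\mathcal A$-operators of Okounkov-Pandharipande and Johnson. The most direct
later proof that we know is that of Kramer, Lewanski, and Shadrin~\cite{KLS},
see also~\cite{KLPS}. It shows that the correlators of $\mathcal A$-operators
are rational in each ramification index, and that their poles cancel in the
inclusion-exclusion formula. The more general results
of~\cite{BDKLM,BDKS,ABDKS} also rest on the semi-infinite wedge formalism.
Among these, \cite{ABDKS} starts, as we do, on the side of the topological
recursion, and reaches the Hurwitz numbers through the theory of $x$-$y$ and
symplectic dualities.

The scheme of the present note is
\[
\text{(Cut-and-Join)}\ \Longrightarrow\ \text{(Topological Recursion)}\
\Longrightarrow\ \text{(Quasi-Polynomiality)}.
\]
Apart from Fact~1, we quote only the basic theorem on the topological
recursion: its correlators are symmetric and solve the linear and quadratic loop
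equations. That theorem holds for all spectral curves with simple ramification
and says nothing about Hurwitz numbers. It already underlies the proof of
Fact~3 in~\cite{DLPS}. Two lemmas and one residue computation then replace both
the operator proof of Fact~2 and the passage from Fact~2 to Fact~3. The unstable
Hurwitz numbers do not have to be computed separately.

The separate ingredients have known sources, although we prove them here in the
form we need. Lemma~\ref{lem:infinity} is a combination of the string and
dilaton equations of Eynard and Orantin~\cite{EO}. Lemma~\ref{lem:cubic} is one
of the higher loop equations, see~\cite{DKPS} and~\cite[Section~4.4]{BDKS2};
in~\cite{DKPS} such equations are used to pass from a cut-and-join equation and
quasi-polynomiality to the topological recursion. It is well known that the
cut-and-join operator is the constant term of the cube of a bosonic current,
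see for instance~\cite{Kaz}. Lemma~\ref{lem:basis} is in~\cite{DLN}. Cubic
evolution equations for the topological recursion, with different operators
built at the ramification points, appear in~\cite{Al}. What is new, as far as we
know, is the derivation of the Hurwitz cut-and-join equation from the
topological recursion by the residue theorem
(Proposition~\ref{prop:main}), and the resulting proof of Facts 2 and~3.

\subsection{Organization of the paper}
Sections~\ref{sec:hurwitz} and~\ref{sec:TR} contain the definitions and the two
quoted results. In Section~\ref{sec:loop} we draw two consequences from the loop
equations. In Section~\ref{sec:curve} we apply the residue theorem and obtain
the topological recursion. In Section~\ref{sec:poly} we deduce
quasi-polynomiality. Section~\ref{sec:JPT} records the JPT formula, which
follows by~\cite{LPSZ} exactly as in~\cite{DLPS}.

An integer $r\geq1$ is fixed once and for all.

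\section{Cut-and-join equation}\label{sec:hurwitz}

In this section we define the orbifold Hurwitz numbers and note that the
cut-and-join equation characterizes them. For $g\geq0$, $n\geq1$, and
$\mu=(\mu_1,\dots,\mu_n)\in\Z_{>0}^n$, put $|\mu|=\sum\mu_i$ and
\[
b=b(g,\mu)=2g-2+n+|\mu|/r.
\]

\begin{definition}
The \emph{orbifold Hurwitz number} $h_{g;\mu}$ counts connected genus $g$ covers
of $\CP$ that have $n$ labeled poles of orders $\mu_1,\dots,\mu_n$, profile
$(r,\dots,r)$ over $0$, simple ramification over $b$ fixed points, and no other
ramification. Each cover is weighted by the inverse of the number of its
automorphisms. If $r$ does not divide $|\mu|$, we read $h_{g;\mu}/b!$ as zero.
\end{definition}

Consider the series
\begin{equation}\label{eq:H}
H=\sum_{g\geq0,\ n\geq1}\frac{\hbar^g}{n!}\sum_{\mu\in\Z_{>0}^n}
\frac{h_{g;\mu}}{b!}\,p_{\mu_1}\cdots p_{\mu_n}.
\end{equation}
Let $\hat b$ be the operator that multiplies $\hbar^gp_{\mu_1}\cdots p_{\mu_n}$
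by $b(g,\mu)$, and let $\partial_i=\partial/\partial p_i$. A transposition
either cuts a cycle of a permutation in two or joins two of its cycles. This
gives the \emph{cut-and-join equation} (\cite{GJ,GJV}, \cite[Section~2.1]{DLN}):
\begin{equation}\label{eq:CJ}
\hat b\,H=\frac12\sum_{i,j\geq1}\Big((i+j)\,p_ip_j\,\partial_{i+j}H
+ij\,p_{i+j}\big(\partial_iH\,\partial_jH+\hbar\,\partial_i\partial_jH\big)\Big).
\end{equation}

\begin{lemma}\label{lem:unique}
The series $H$ is the only solution of~\eqref{eq:CJ} in
$\C[[\hbar,p_1,p_2,\dots]]$ that vanishes at $p=0$ and has coefficient $1/r$ at
$\hbar^0p_r$.
\end{lemma}

\begin{proof}
The numbers $b(g,\mu)$ lie in $\frac1r\Z$ and are greater than $-1$. The
equation expresses $b$ times a coefficient of weight $b$ through coefficients of
weight $b-1$ and products of coefficients of weights $b_1,b_2$ with
$b_1+b_2=b-1$. All these weights are less than $b$. By induction, a solution is
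determined by its coefficients of weight~$0$. The only monomial of weight $0$
with $n\geq1$ is $\hbar^0p_r$. Its coefficient in $H$ is $1/r$, the weight of
the cover $z\mapsto z^r$.
\end{proof}

\section{Topological recursion}\label{sec:TR}

In this section we fix the spectral curve and state what we use from the general
theory. On $\CP$ with coordinate $z$, let
\begin{equation}\label{eq:curve}
x=ze^{-z^r},\qquad y=z^r,\qquad dX=\frac{dx}{x}=(1-ry)\frac{dz}{z},\qquad
D=\frac{d}{dX}=\frac{z}{1-ry}\frac{d}{dz}.
\end{equation}
The form $dX$ has poles at $0$ and $\infty$, and simple zeros at the $r$ points
of $R=\{rz^r=1\}$. Near $\alpha\in R$ choose a coordinate $s$ with
$X=X(\alpha)+s^2$, and write $z\mapsto\bz$ for the involution $s\mapsto-s$.
Then $D=\frac1{2s}\frac d{ds}$ commutes with the involution and preserves the
invariant holomorphic functions. The function $y(z)-y(\bz)$ has a simple zero
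at~$\alpha$.

\begin{definition}
Set $\omega_{0,1}=y\,dX$ and $\omega_{0,2}=dz_1dz_2/(z_1-z_2)^2$. In the
\emph{stable} cases $2g-2+n>0$, with $S=\{2,\dots,n\}$, set
\begin{multline*}
\omega_{g,n}(z_1,z_S)=\sum_{\alpha\in R}\Res_{z=\alpha}
\frac{\frac12\int_{\bz}^z\omega_{0,2}(\cdot,z_1)}
{\omega_{0,1}(z)-\omega_{0,1}(\bz)}
\bigg[\omega_{g-1,n+1}(z,\bz,z_S)\\
+\sideset{}{'}\sum_{\substack{g_1+g_2=g\\ I\sqcup J=S}}
\omega_{g_1,|I|+1}(z,z_I)\,\omega_{g_2,|J|+1}(\bz,z_J)\bigg].
\end{multline*}
The prime omits the terms containing $\omega_{0,1}$, and $\omega_{-1,n}=0$. We
work with the functions $W_{g,n}=\omega_{g,n}/(dX_1\cdots dX_n)$.
\end{definition}

The following general theorem is all that we need about this definition.

\begin{theorem}[{\cite[Section 4]{EO}, \cite{BEO}, \cite[Section 2]{BS}}]
\label{thm:general}
Each stable $\omega_{g,n}$ is symmetric, and is a finite linear combination of
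products $\prod_i dz_i/(z_i-\alpha_i)^{k_i}$ with $\alpha_i\in R$ and
$k_i\geq2$. For all $g\geq0$, $n\geq1$, $\alpha\in R$, and $z_2,\dots,z_n$
outside $R$, the functions
\begin{align*}
L_{g,n}&=W_{g,n}(z,z_S)+W_{g,n}(\bz,z_S),\\
Q_{g,n}&=W_{g-1,n+1}(z,\bz,z_S)+\sum_{\substack{g_1+g_2=g\\ I\sqcup J=S}}
W_{g_1,|I|+1}(z,z_I)\,W_{g_2,|J|+1}(\bz,z_J)
\end{align*}
are holomorphic at $z=\alpha$ (the \emph{linear} and \emph{quadratic loop
equations}).
\end{theorem}

\begin{notation}
Let $\beta(z_1,z_2)=x_1x_2/(x_1-x_2)^2$. Put $\tW_{0,2}=W_{0,2}-\beta$, and
$\tW_{g,n}=W_{g,n}$ in all other cases.
\end{notation}

Since $\beta=(X_1-X_2)^{-2}-\frac1{12}+O(X_1-X_2)$ depends only on $X_1-X_2$, we
have $(D_1+D_2)\beta=0$. The function
$\tW_{0,2}=D_1D_2\log\frac{z_1-z_2}{x_1-x_2}$ is holomorphic near $(z,z)$ for
$z\in\C\setminus R$, and Taylor's formula gives
\begin{equation}\label{eq:diag}
\tW_{0,2}(z,z)=\frac16\,\frac{d(D^2z)}{dz}
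-\frac14\Big(\frac{d(Dz)}{dz}\Big)^2+\frac1{12}.
\end{equation}
We only need that~\eqref{eq:diag} is rational, has poles only in $R$, and is
bounded at~$\infty$.

\section{Two consequences of the loop equations}\label{sec:loop}

In this section we prove the two lemmas that will give the residues at $\infty$
and at the points of $R$.

\subsection{String and dilaton equations}
Let $\cD=\frac1r\sum_iD_i$, where the sum is over all variables of the function
on which $\cD$ acts. For a function of an additional variable $w$, let
\[
\Lambda f=-\Res_{w=\infty}\tfrac12\,y(w)^2f(w)\,dX(w).
\]

\begin{lemma}\label{lem:infinity}
For all $g\geq0$ and $n\geq1$ we have
\[
\Lambda W_{g,n+1}(z_1,\dots,z_n,w)=(2g-2+n+\cD)\,W_{g,n}(z_1,\dots,z_n).
\]
\end{lemma}

\begin{proof}
Let $E_{g,n}$ be the left side minus the right side. We show that $E_{g,n}=0$ by
induction on $2g-2+n$. For $(g,n)=(0,1)$, moving the contour to $w=z_1$ gives
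$\Lambda W_{0,2}=y\,Dy$. This equals $-y+\frac1rDy$, because $(1-ry)Dy=ry$.

Let $2g-2+n\geq0$, and fix generic $z_S$. The functions $L_{g,n}$ and $Q_{g,n}$
are invariant under $z\mapsto\bz$, so $\cD$ keeps them holomorphic at $\alpha$.
Hence the left sides of
\begin{align*}
\Lambda L_{g,n+1}-(2g-2+n+\cD)L_{g,n}
&=E_{g,n}(z,z_S)+E_{g,n}(\bz,z_S),\\
\Lambda Q_{g,n+1}-(2g-3+n+\cD)Q_{g,n}
&=y(\bz)E_{g,n}(z,z_S)+y(z)E_{g,n}(\bz,z_S)
\end{align*}
are holomorphic at $z=\alpha$. The first identity is immediate. For the second,
note that $w$ enters exactly one factor of each term of $Q_{g,n+1}$, that $\cD$
is a derivation, and that the numbers $2g'-2+n'$ of the factors $W_{g',n'}$ of
each term of $Q_{g,n}$ add up to $2g-3+n$. So the left side is obtained from
$Q_{g,n}$ by replacing one factor $W$ by $E$ in all possible ways. By induction
only the two displayed terms survive.

It follows that $(y(z)-y(\bz))E_{g,n}(z,z_S)$ is holomorphic at $\alpha$, and
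therefore so is the rational form $E_{g,n}(z,z_S)\,dX(z)$. This form has no
poles outside $R$ either. For stable $(g,n)$ this follows from
Theorem~\ref{thm:general} and $D_1W_{g,n}\,dX_1=d_1W_{g,n}$. For $(g,n)=(0,2)$
we must also exclude a pole at $z=z_2$, and there is none because
$\cD W_{0,2}=\cD\tW_{0,2}$. A holomorphic form on $\CP$ is zero, so $E_{g,n}=0$.
\end{proof}

\subsection{Generating series}
We use $x$ as a local coordinate at $z=0$. For a function $f$ holomorphic near
$z_1=\dots=z_n=0$, put
\[
\langle f\rangle_n=\frac1{n!}\sum_{\mu\in\Z_{>0}^n}
\frac{p_{\mu_1}\cdots p_{\mu_n}}{\mu_1\cdots\mu_n}\,
[x_1^{\mu_1}\cdots x_n^{\mu_n}]f,
\]
so that $\langle f\rangle_0=f$. Define
\begin{align*}
F&=\sum_{g\geq0,\ n\geq1}\hbar^g\langle\tW_{g,n}\rangle_n,\\
U_k(w_1,\dots,w_k)&=\sum_{g\geq0,\ n\geq0}\hbar^g
\big\langle W_{g,k+n}(w_1,\dots,w_k,z_1,\dots,z_n)\big\rangle_n,
\qquad k=1,2,3,
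\end{align*}
and $\tU_2=U_2-\beta$. These are formal series in $\hbar$ and the $p_i$, and
all analytic statements about them are meant coefficient by coefficient. Our
main object is
\begin{equation}\label{eq:C}
C(z)=U_1(z)^3+3\hbar\,U_1(z)\,\tU_2(z,z)+\hbar^2U_3(z,z,z).
\end{equation}
By Theorem~\ref{thm:general} and~\eqref{eq:diag}, it is rational in $z$, with
poles only at $0$, at $\infty$, and in~$R$.

\subsection{Cubic loop equation}
In any argument of a function, we abbreviate $f(z)+f(\bz)$ to $f(z^+)$.

\begin{lemma}\label{lem:cubic}
The function $C(z^+)$ is holomorphic at each $\alpha\in R$. In particular,
$\Res_{z=\alpha}C\,dX=0$.
\end{lemma}

\begin{proof}
Let $z,w,v$ range over a small invariant disc around $\alpha$. The operation
$\sum\hbar^g\langle\,\cdot\,\rangle_n$ turns sums over $g_1+g_2=g$ and
$I\sqcup J$ into products. Apply it to the loop equations, keeping up to two of
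the variables $z_S$ free. We find that, for $w,v\neq\alpha$, the functions
$U_1(z^+)$, $U_2(z^+,w)$, $U_3(z^+,w,v)$,
\begin{gather*}
U_1(z)U_1(\bz)+\hbar U_2(z,\bz),\\
U_2(z,w)U_1(\bz)+U_1(z)U_2(\bz,w)+\hbar U_3(z,\bz,w)
\end{gather*}
are holomorphic at $z=\alpha$. So is $\beta(z,w)$, which is invariant under the
involution in each variable. Put
\[
V(z,w)=U_2(z,w^+)-\beta(z,w)=\tU_2(z,w)+U_2(z,\bar w).
\]
The second expression has no pole along $w=z$. The first is invariant under
$w\mapsto\bar w$, so there is no pole along $w=\bz$ either. Now consider
\begin{gather*}
A_1=U_1(z^+),\qquad A_2=V(z^+,w),\qquad A_3=U_3(z^+,w^+,v^+),\\
B_1=U_1(z)U_1(\bz)+\hbar U_2(z,\bz),\\
B_2=V(z,w)U_1(\bz)+U_1(z)V(\bz,w)+\hbar U_3(z,\bz,w^+).
\end{gather*}
These functions can have poles only along $z=\alpha$, $w=\alpha$, and
$v=\alpha$. The list above excludes a pole along $z=\alpha$. The linear loop
equation and symmetry exclude the other two. Hence all five are holomorphic,
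and we may restrict them to $v=w=z$. We claim that there
\begin{equation}\label{eq:cubic}
C(z^+)=A_1^3+3\hbar A_1A_2+\hbar^2A_3-3A_1B_1-3\hbar B_2.
\end{equation}
Indeed, write $a=U_1(z)$, $u=\tU_2(z,z)$, and $t=U_3(z,z,z)$, and let $\bar a$,
$\bar u$, $\bar t$ be their values at $\bz$. With $m=U_2(z,\bz)$ and
$q=U_3(z,\bz,z^+)$, we have
\begin{gather*}
A_1=a+\bar a,\qquad A_2=u+\bar u+2m,\qquad A_3=t+\bar t+3q,\\
B_1=a\bar a+\hbar m,\qquad B_2=(u+m)\bar a+a(\bar u+m)+\hbar q.
\end{gather*}
The right side of~\eqref{eq:cubic} is then
$a^3+\bar a^3+3\hbar(au+\bar a\bar u)+\hbar^2(t+\bar t)$, as claimed. Finally,
the involution preserves $dX$ and residues at $\alpha$, so
$2\Res_{z=\alpha}C\,dX=\Res_{z=\alpha}C(z^+)\,dX=0$.
\end{proof}

\section{The spectral curve}\label{sec:curve}

In this section we sum the residues of $C\,dX$ and identify $F$ with $H$.

\begin{proposition}\label{prop:main}
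The series $F$ satisfies the cut-and-join equation~\eqref{eq:CJ}.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:cubic} and the residue theorem,
\begin{equation}\label{eq:residues}
-\tfrac16\Res_{z=\infty}C\,dX=\tfrac16\Res_{z=0}C\,dX.
\end{equation}

\emph{The residue at $0$.} Put $P=\sum_{k\geq1}p_kx^{-k}$ and
$\nabla=\sum_{k\geq1}kx^k\partial_k$. Every $\tW_{g,n}$ is symmetric and
vanishes at $z_1=0$, and $\beta(z,z_1)=\sum_{k\geq1} kx_1^kx^{-k}$ for
$|x_1|<|x|$. Hence near $z=0$ we have
\[
U_1(z)=P+\nabla F,\qquad \tU_2(z,z)=\nabla^2F,\qquad U_3(z,z,z)=\nabla^3F.
\]
Since $P$ contains only negative powers of $x$, and $\nabla$ only positive ones,
\[
\tfrac16\Res_{z=0}C\,dX=\tfrac16[x^0]\,C
=\tfrac12[x^0]\big(P^2\,\nabla F+P\,(\nabla F)^2+\hbar P\,\nabla^2F\big).
\]
This is the right side of~\eqref{eq:CJ} for $F$.

\emph{The residue at $\infty$.} A form $f\,dX$ is holomorphic at $\infty$ if and
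only if $f=O(z^{-r-1})$. All $\omega_{g,n}$ except $\omega_{0,1}$ are
holomorphic at $\infty$ in each variable, so
\begin{gather*}
U_1(z)=y+O(z^{-r-1}),\qquad \tU_2(z,z)=\tW_{0,2}(z,z)+O(z^{-2r-2}),\\
U_3(z,z,z)=O(z^{-3r-3}).
\end{gather*}
As $y=z^r$ and $\tW_{0,2}(z,z)$ is bounded, we get
\[
C=3y^2U_1-2y^3+3\hbar\,y\,\tW_{0,2}(z,z)+O(z^{-r-1}).
\]
Thus, up to terms independent of $p$, the left side of~\eqref{eq:residues} is
$\Lambda U_1$. By Lemma~\ref{lem:infinity} and $\cD\beta=0$, this equals, again
up to such terms,
\[
\sum_{g\geq0,\ n\geq1}\hbar^g\big\langle(2g-2+n+\cD)\tW_{g,n}\big\rangle_n
=\hat b\,F.
\]
Both sides of~\eqref{eq:CJ} for $F$ vanish at $p=0$, so the equation holds
exactly.
\end{proof}

\begin{theorem}\label{thm:TR}
For all $g\geq0$ and $n\geq1$, the expansion of $\omega_{g,n}$ at
$z_1=\dots=z_n=0$ is
\[
\omega_{g,n}=\delta_{g,0}\delta_{n,2}\,\frac{dx_1dx_2}{(x_1-x_2)^2}
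+d_1\cdots d_n\sum_{\mu\in\Z_{>0}^n}\frac{h_{g;\mu}}{b!}\,
x_1^{\mu_1}\cdots x_n^{\mu_n}.
\]
\end{theorem}

\begin{proof}
The statement is the equality $F=H$. Since $W_{0,1}=z^r=x^r+O(x^{r+1})$, the
coefficient of $\hbar^0p_r$ in $F$ is $1/r$. Apply Proposition~\ref{prop:main}
and Lemma~\ref{lem:unique}.
\end{proof}

\section{Quasi-polynomiality}\label{sec:poly}

In this section we translate the pole structure of $\omega_{g,n}$ into a
statement about its expansion coefficients. Let $\cK$ be the space of rational
functions on $\CP$ that vanish at $0$ and have poles only in $R$. Let
$\cV\subset\cK$ consist of those $f$ for which $f(z^+)$ is holomorphic at every
$\alpha\in R$. Equivalently, all principal parts of $f$ are odd in the local
coordinates $s$.

\begin{lemma}\label{lem:basis}
The space $\cV$ is spanned by the functions $D^k\xi_a$, where $k\geq0$,
$1\leq a\leq r$, and $\xi_a=z^a/(1-rz^r)$. For $\mu\geq1$, the coefficient
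$[x^\mu]D^k\xi_a$ vanishes unless $\mu\equiv a\pmod r$, and in that case
\[
[x^\mu]D^k\xi_a=r^{-\delta_{a,r}}\,\mu^k\,
\frac{\mu^{\fl{\mu/r}}}{\fl{\mu/r}!}.
\]
\end{lemma}

\begin{proof}
The $\xi_a$ span the functions in $\cK$ with at most simple poles. They lie in
$\cV$, and a linear combination $\xi$ of them can have any prescribed residues
on $R$. The operator $D=\frac1{2s}\frac d{ds}$ preserves $\cV$ and raises the
order of each pole by exactly two. So if $f\in\cV$ has poles of order at most
$2k+1$, then for a suitable $\xi$ the function $f-D^k\xi\in\cV$ has poles of
order at most $2k-1$. Induction on $k$ proves the first claim. Next,
\[
[x^\mu]\xi_a=\Res_{z=0}\xi_a\,x^{-\mu}dX=\Res_{z=0}z^{a-\mu-1}e^{\mu z^r}dz.
\]
This is $\mu^m/m!$ if $\mu=a+rm$ with an integer $m\geq0$, and zero otherwise.
For $a<r$ we have $m=\fl{\mu/r}$. For $a=r$ we have $m+1=\mu/r$, and
$\mu^m/m!=r^{-1}\mu^{m+1}/(m+1)!$. Finally, $D$ multiplies the coefficient of
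$x^\mu$ by $\mu$.
\end{proof}

We can now prove the main theorem of~\cite{DLPS}.

\begin{theorem}\label{thm:poly}
Let $(g,n)\neq(0,1),(0,2)$. There are polynomials $P^\eta_{g,n}$ in $n$
variables, indexed by $\eta\in(\Z/r\Z)^n$, such that for all $\mu\in\Z_{>0}^n$
\[
\frac{h_{g;\mu}}{b!}=\prod_{i=1}^n\frac{\mu_i^{\fl{\mu_i/r}}}{\fl{\mu_i/r}!}
\cdot P_{g,n}^{\,\mu\bmod r}(\mu_1,\dots,\mu_n).
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:general}, the primitive
$G=\int_0^{z_1}\!\cdots\int_0^{z_n}\omega_{g,n}$ belongs to $\cK^{\otimes n}$.
By the linear loop equation and symmetry, it lies in $\cV$ as a function of each
variable. Hence $G\in\cV^{\otimes n}$, so $G$ is a finite linear combination of
products $\prod_iD_i^{k_i}\xi_{a_i}(z_i)$. By Theorem~\ref{thm:TR}, the
coefficient of $x_1^{\mu_1}\cdots x_n^{\mu_n}$ in $G$ is $h_{g;\mu}/b!$.
Lemma~\ref{lem:basis} shows that this coefficient has the required form.
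\end{proof}

\section{Johnson-Pandharipande-Tseng formula}\label{sec:JPT}

In this section we recall how the polynomials $P^\eta_{g,n}$ are identified with
intersection numbers. This step is the same as in~\cite{DLPS}, and we claim no
simplification of it.

Let $\overline{\mathcal M}_{g,-\mu}(B\Z_r)$ be the moduli space of admissible
$\Z_r$-covers with monodromy $-\mu_i \bmod r$ at the $i$-th marked point, and
let $\epsilon$ be its forgetful map to $\overline{\mathcal M}_{g,n}$. Denote by
$\lambda_i$ the Chern classes of the summand of the Hodge bundle of the covering
curve that corresponds to the character $1\mapsto e^{2\pi\sqrt{-1}/r}$. We write
$\{\cdot\}$ for the fractional part.

\begin{theorem}[\cite{JPT}]
For $2g-2+n>0$ we have
\[
\frac{h_{g;\mu}}{b!}=r^{1-g+\sum_i\{\mu_i/r\}}
\prod_{i=1}^n\frac{\mu_i^{\fl{\mu_i/r}}}{\fl{\mu_i/r}!}
\int_{\overline{\mathcal M}_{g,n}}
\frac{\epsilon_*\sum_{i\geq0}(-r)^i\lambda_i}{\prod_{j=1}^n(1-\mu_j\psi_j)}.
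\]
\end{theorem}

\begin{proof}
It is shown in~\cite[Sections 4 and 5]{LPSZ}, without using the JPT formula,
that the right side is the coefficient of
$d(x_1^{\mu_1})\cdots d(x_n^{\mu_n})$ in the expansion of $\omega_{g,n}$ for the
curve~\eqref{eq:curve}. By Theorem~\ref{thm:TR}, so is the left side.
\end{proof}

\end{document}
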